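# Resolution of quantum imaging with undetected light beyond the crystal-length limit

Claude

*Autonomous unpublished manuscript*

## Abstract

When quantum imaging with undetected light uses position correlations, its resolution is thought to be fixed by the crystal length $L$, with a spread $\ell\propto\sqrt{L}$ that diverges at a critical pump waist. We show that neither restriction is fundamental once phase matching is treated exactly. The divergence is absent. If the object is placed in the image of a crystal face and one amplitude mask is put in front of the camera, the response becomes a Gaussian of freely chosen width $\delta\ll\ell$, for any crystal length and pump waist. We also derive the quantum limit for estimating a fine object component of spatial frequency $K$. In the usual alignment, the information available to any measurement of the detected photons decays like a Gaussian in $K$. At a crystal face it decays only as $K^{-2}$. We determine the exact prefactor, and the masked camera reaches more than one fifth of it.

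## 1. Introduction

Quantum imaging with undetected light (QIUL) uses induced coherence to record an object with photons that never touched it [1,2]. In the near-field version, the image is carried by the position correlations of down-converted pairs. Viswanathan, Lemos and Lahiri found the spread

$$\ell=\sqrt{L(\lambda_d+\lambda_u)/4\pi}$$

for a wide pump [3], where $\lambda_d$ and $\lambda_u$ are the detected and undetected wavelengths. Gilaberte Basset *et al.* confirmed this experimentally and extended it to a finite pump waist $w$ [4]. With $\alpha=\lambda_u/(\lambda_d+\lambda_u)$ and $\beta=1-\alpha$, their visibility spread is

$$\Delta_V=\ell\,\frac{\sqrt{1+2\beta^2\ell^2/w^2}}{|1-2\alpha\beta\ell^2/w^2|}.\tag{1}$$

Equation (1) rests on a Gaussian approximation of phase matching, and Ref. [4] leaves open whether its pole is an artefact.

The established routes to finer resolution are shorter crystals, down to the diffraction limit [5], and demagnification or scanning, which give up the wide field [3,6]. Evanescent coupling helps for objects within a wavelength of the source [7]. Spectral filtering narrows the position correlation of a given crystal by about 10% [8]. The quantum Fisher information of QIUL has been calculated for objects that are diagonal in the Schmidt basis [9], which does not cover a thin mask with fine features.

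Our starting point is the known fact that phase-mismatched light behaves as if generated at the boundaries of a nonlinear medium [10]. Di Lorenzo Pires and van Exter calculated and measured the exact near-field pair amplitude, including its sharp peak at a crystal facet [11]. The exact state is also known never to be separable [12,13]. Here we turn the facet contribution into a wide-field imaging scheme with tunable resolution, bound its error at finite waist, and prove that its photon cost has the optimal scaling. The work is analytical, and all quoted numbers are evaluations of the formulas.

## 2. Imaging setup

We keep the model of Ref. [4] without its Gaussian approximation: low gain, monochromatic paraxial fields, collinear phase matching, and a uniform crystal passed twice. Magnifications are set to one. Transverse variables are two-dimensional vectors, Fourier transforms are unitary, and

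$$Q=q_d+q_u,\quad \kappa=\beta q_d-\alpha q_u,\quad R=\alpha\rho_d+\beta\rho_u,\quad r=\rho_d-\rho_u .$$

Unfold the interferometer, with the object plane at $z=0$ and pass $j=1,2$ occupying $t_jL<z<(t_j+1)L$. Referred to the object plane, the normalized pair amplitudes are

$$\psi_j=P(Q)\,\varphi_j(\kappa),\qquad \varphi_j(\kappa)=\frac{\ell}{\pi}\int_{t_j}^{t_j+1}e^{it\ell^2\kappa^2}dt .\tag{2}$$

The pump $P\propto e^{-w^2Q^2/4}$ has its waist at $z=0$. In position space $\psi_j=E(R)f_j(r)$, where $I=E^2=(2/\pi w^2)e^{-2R^2/w^2}$. We compare two alignments.

**Centre configuration** ($t_1=t_2=-1/2$). The object is conjugate to the middle of the crystal, and $\varphi_j=(\ell/\pi)\,\mathrm{sinc}(\ell^2\kappa^2/2)$. This is the state of Ref. [4].

**Face configuration** ($t_1=-1$, $t_2=0$). The crystal is translated so that the end mirrors, the object and the camera are conjugate to the face nearest the mirrors. Then

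$$\varphi_1=\varphi_2^*=\frac{1-e^{-i\ell^2\kappa^2}}{i\pi\ell\kappa^2}.\tag{3}$$

The two terms come from the near and the far face. In a Fourier plane before the camera we insert the amplitude mask

$$F(q_d)=\tfrac{e}{2}\,\delta^2q_d^2\,e^{-\delta^2q_d^2/2}.\tag{4}$$

It is passive, since $0\le F\le1$. It cancels the denominator of Eq. (3) and leaves a Gaussian.

Let $T$ be the round-trip amplitude transmission of the object and $N$ the mean number of pairs per pass. At interferometer phase $\phi$, the camera records the photon density $N[B+2\,\mathrm{Re}(e^{i\phi}G)]$, with

$$G(\rho_d)=\int (F\psi_1)\,T(\rho_u)\,(F\psi_2)^*\,d^2\rho_u,\qquad B(\rho_d)=\sum_j\int|F\psi_j|^2d^2\rho_u .\tag{5}$$

Without a mask, $F=1$. Four phase steps give the complex image function $G$ and the visibility $V=2|G|/B$.

To include every other readout, we use the one-photon operator of the two detected beams,

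$$\Gamma=\begin{pmatrix}\sigma_1&X\\X^\dagger&\sigma_2\end{pmatrix},\qquad \sigma_j=\mathrm{Tr}_u|\psi_j\rangle\langle\psi_j|,\qquad X=\mathrm{Tr}_u\big[T|\psi_1\rangle\langle\psi_2|\big].$$

At low gain the counts are Poissonian. The Fisher information $\mathcal F$ of any measurement about an object parameter $\theta$ is at most $NJ$, where

$$J=\sup_{H=H^\dagger}\big[2\,\mathrm{Tr}(H\,\partial_\theta\Gamma)-\mathrm{Tr}(\Gamma H^2)\big]\tag{6}$$

is the quantum Fisher information [14]. This covers the phase-stepped camera, because phases $\phi$ and $\phi+\pi$, each used for half the time, reproduce the two outputs of a balanced beam splitter.

## 3. Results

**Result 1 (no divergence).** In the centre configuration without a mask, the visibility image of an on-axis point falls to $1/e$ of its central value at a radius $\Delta_V<2\ell$, for every pump waist.

For the face configuration with $\delta\le\ell/2$, define

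$$g(r)=\frac{e^{-r^2/\delta^2}}{\pi\delta^2},\qquad \eta=\frac{e^2\delta^2}{4\pi\ell^2},$$

$$d=\frac{\alpha\delta}{w}\sqrt{8\pi\ln\frac{\ell}{\delta}}+4\sqrt\pi\,\frac{\alpha^2\delta\ell}{w^2},\qquad \varepsilon=2\sqrt2\,d+d^2+\frac{5\delta^2}{2\ell^2}.$$

**Result 2 (tunable resolution).** For every square-integrable object,

$$\Big\|\,G+\eta\int I(\alpha\rho_d+\beta\rho_u)\,g(\rho_d-\rho_u)\,T(\rho_u)\,d^2\rho_u\Big\|_2\le\varepsilon\,\eta\,I(0)\,\|T\|_2 .\tag{7}$$

Moreover, for any fixed $L$ and $w$,

$$V(\rho)=|(g*T)(\rho)|+o(1)\qquad(\delta\to0),\tag{8}$$

uniformly over all objects with $|T|\le1$ and over $\rho$ in bounded sets.

The kernel in Eq. (7) is that of Ref. [4] with $\ell$ replaced by $\delta$, up to a fringe shift of $\pi$. The mask therefore sets the resolution, while the pump still sets the field of view. For a knife edge, Eq. (8) gives the profile $\frac12[1+\mathrm{erf}(x/\delta)]$, whose 24/76 width is $\delta$. This holds even at the waist where Eq. (1) diverges.

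To quantify the photon cost we use the information per spatial frequency, as is done in phase microscopy [15]. Take

$$T=\theta S,\qquad S=\chi(\rho)\,e^{iKn\cdot\rho},\qquad |n|=1,$$

and estimate the real amplitude $\theta$ near zero. Unless stated otherwise the window is $\chi=e^{-2\rho^2/W^2}$. We write $C=\int\chi^2I\,d^2\rho=W^2/(W^2+2w^2)$.

**Result 3 (quantum limit).**

(a) In the centre configuration, for all $K$,

$$J\le\frac{128\,W^2}{\pi\alpha^2\ell^2}\,e^{-K^2/4\Omega},\qquad \Omega=\frac{2}{W^2}+\frac{2\beta^2}{w^2}+\frac{w^2+W^2}{2\alpha^2\ell^4}.\tag{9}$$

(b) In the face configuration, for every $L$, $w$ and $W$,

$$\lim_{K\to\infty}(\ell K)^2J=2C .\tag{10}$$

The camera with $\delta=\sqrt2/K$ attains $\liminf(\ell K)^2\mathcal F/N\ge eC/2\pi$. This is the fraction $e/4\pi\approx0.216$ of the limit.

(c) For a full-field grating ($\chi=1$), any positions $t_1,t_2$, and any passive Fourier-plane masks in the undetected arm,

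$$J\le\frac{16}{(\ell K)^2}+4\,e^{-w^2K^2/200\beta^2}.\tag{11}$$

In the face configuration, the camera with $\delta=\sqrt2/K$ attains $\mathcal F/N\ge0.14/(\ell K)^2$ whenever $\varepsilon\le0.1$.

As an illustration we use parameters of Ref. [4]: $\lambda_d=730$ nm, $\lambda_u=910$ nm and $L=10$ mm, so that $\ell=36\,\mu$m. As there, refractive indices are omitted.

- For $w=308\,\mu$m, Eq. (1) gives about $36\,\mu$m. The mask with $\delta=3\,\mu$m is twelve times sharper, with $\varepsilon<0.15$ and $\eta=0.4\%$.
- For $w=W=50\,\mu$m and a grating period of $6\,\mu$m, Eq. (9) gives $J<5\times10^{-19}$ at the centre. The leading term of Eq. (10) at the face is $4.7\times10^{-4}$.

## 4. Theory and discussion

### Point response at the crystal centre

The Fourier transform of $e^{-c\kappa^2/2}$ is $h_c(r)=e^{-r^2/2c}/c$. Applying this to Eq. (2) and integrating over $t$ gives the known amplitude [11,13]

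$$f(r)=\frac{1}{\pi\ell}\Big[\frac\pi2-\mathrm{Si}\Big(\frac{r^2}{2\ell^2}\Big)\Big].\tag{12}$$

The visibility image of a point is proportional to $I(\alpha\rho)f(\rho)^2/B(\rho)$, and $B$ is continuous and positive. Now $f(0)>0$, while $f(2\ell)<0$ because $\mathrm{Si}(2)>1.6>\pi/2$. The image therefore vanishes at some radius below $2\ell$, which proves Result 1.

### Image formation at the face

Since $q_d=\kappa+\alpha Q$, the masked state is

$$F\psi_j=\frac1{2\pi}\int P(Q)\,e^{iQ\cdot R}f_{j,Q}(r)\,d^2Q,\tag{13}$$

where $f_{j,Q}$ is the inverse Fourier transform of $F(\kappa+\alpha Q)\varphi_j(\kappa)$. For $Q=0$, Eqs. (3) and (4) give

$$f_{1,0}=f_{2,0}^*=-ia\,(h_{\delta^2}-h_c),\qquad a=\frac{e\delta^2}{2\pi\ell},\qquad c=\delta^2+2i\ell^2 .\tag{14}$$

Here $a\,h_{\delta^2}=\sqrt{\eta g}$, and $\|f_{j,0}\|^2=2\eta\,[1-(1+\ell^4/\delta^4)^{-1}]\le2\eta$.

For $\mathrm{Re}\,b,\mathrm{Re}\,b'>0$, a Gaussian integral gives $|\int h_bh_{b'}e^{-ik\cdot r}d^2r|\le2\pi/|b+b'|$. Expanding $f_{1,0}f_{2,0}^*=-a^2(h_{\delta^2}-h_c)^2$ therefore yields

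$$\sup_k\Big|\int\big(f_{1,0}f_{2,0}^*+\eta g\big)e^{-ik\cdot r}d^2r\Big|\le a^2\Big(\frac{2\pi}{\ell^2}+\frac{\pi}{2\ell^2}\Big)=\frac{5\delta^2}{2\ell^2}\,\eta .\tag{15}$$

Appendix A shows that

$$\|f_{j,Q}-f_{j,0}\|\le\sqrt\eta\,d_Q,\qquad d_Q=\alpha\delta|Q|\sqrt{8\ln(\ell/\delta)}+\sqrt\pi\,\alpha^2\delta\ell Q^2 .\tag{16}$$

With weight $P$ one has $\langle|Q|\rangle=\sqrt\pi/w$ and $\langle Q^2\rangle=4/w^2$, so $\langle d_Q\rangle=d$. Equations (15) and (16) and the Cauchy–Schwarz inequality give

$$\sup_k\Big|\int\big(f_{1,Q}f_{2,Q'}^*+\eta g\big)e^{-ik\cdot r}d^2r\Big|\le\eta\Big[\sqrt2(d_Q+d_{Q'})+d_Qd_{Q'}+\frac{5\delta^2}{2\ell^2}\Big].\tag{17}$$

Inserting Eq. (13) into Eq. (5), with $R=\rho-\beta r$, we obtain

$$G(\rho)=\iint\frac{P(Q)P(Q')}{4\pi^2}\,e^{i(Q-Q')\cdot\rho}\int e^{-i\beta(Q-Q')\cdot r}f_{1,Q}f_{2,Q'}^*\,T(\rho-r)\,d^2r\,d^2Q\,d^2Q' .$$

For fixed $Q,Q'$ the inner integral is a convolution. Replacing $f_{1,Q}f_{2,Q'}^*$ by $-\eta g$ changes its $L^2$ operator norm by at most the right side of Eq. (17). The weights $PP/4\pi^2$ integrate to $I(0)$, and Eq. (7) follows.

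For Eq. (8), fix $\rho$ and regard $F\psi_j$ as a vector in $L^2(d^2r)$. By Eqs. (13) and (16), it differs from $E(\rho-\beta r)f_{j,0}(r)$ by at most $\sqrt\eta\,E(0)\,d$. Since $|h_c|\le1/2\ell^2$, the far-face term has norm at most $a/(2\beta\ell^2)=O(\delta\sqrt\eta)$. As $E$ is Lipschitz,

$$F\psi_j/\sqrt\eta=\mp iE(\rho)\sqrt{g(r)}+o(1)$$

in norm, uniformly in $\rho$. Hence $G/\eta=-I\,(g*T)+o(1)$ and $B/\eta=2I+o(1)$, which proves Result 2.

### Upper bounds on the information

At $\theta=0$, $\Gamma$ is block diagonal and $\partial_\theta\Gamma$ is off-diagonal. Diagonal blocks of $H$ can only lower the expression in Eq. (6). Writing $\Lambda$ for the off-diagonal block, which acts on the detected photon, we have

$$J=\sup_\Lambda\big[4\,\mathrm{Re}\langle\psi_2|\Lambda\otimes S|\psi_1\rangle-\|\Lambda\psi_1\|^2-\|\Lambda^\dagger\psi_2\|^2\big].\tag{18}$$

Split $S=S_1+S_2$ into any two operators on the undetected photon. The inner product becomes $\langle\Lambda^\dagger\psi_2|S_1\psi_1\rangle+\langle S_2^\dagger\psi_2|\Lambda\psi_1\rangle$, and completing both squares gives

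$$J\le4\|S_1\psi_1\|^2+4\|S_2^\dagger\psi_2\|^2 .\tag{19}$$

Let $\Pi_\pm$ project on $\pm n\cdot q_u>K/2$. Then $e^{iKn\cdot\rho}=e^{iKn\cdot\rho}\Pi_-+\Pi_+e^{iKn\cdot\rho}$. In words, the probe must carry a large transverse momentum either before or after the object.

**Proof of Eq. (11).** Using this split in Eq. (19) gives $J\le8\Pr(n\cdot q_u>K/2)$. The positions $t_j$ affect only momentum-space phases, and passive masks can only lower the two norms.

Since $q_u=\beta Q-\kappa$, the event requires $-n\cdot\kappa>0.4K$ or $\beta\,n\cdot Q>0.1K$. From $|\varphi_j|^2\le4/(\pi^2\ell^2\kappa^4)$, the first has probability at most $1/[\pi\ell^2(0.4K)^2]<2/(\ell K)^2$. The variable $n\cdot Q$ is Gaussian with variance $1/w^2$, so the second has probability at most $\frac12e^{-w^2K^2/200\beta^2}$.

**Proof of Eq. (9).** Write $S=b\,e^{iKn\cdot\rho}\,b$ with $b=e^{-\rho_u^2/W^2}$. The same split and reflection symmetry give, for any $y>0$,

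$$J\le8\|\Pi_+b\psi\|^2\le8\,e^{-yK}\|e^{y\,n\cdot q_u}b\psi\|^2 .$$

The function $b\psi$ is entire and has Gaussian decay in every strip, so $e^{y\,n\cdot q_u}$ shifts $\rho_u$ to $\rho_u-iyn$. The shift multiplies $|bE|^2$ by $\exp[2y^2(W^{-2}+\beta^2w^{-2})]$.

Integrating $|\sin z/z|\le\cosh(\mathrm{Im}\,z)$ vertically from the real axis gives $|\pi/2-\mathrm{Si}(z)|\le4e^{|\mathrm{Im}\,z|}$. By Eq. (12),

$$|f(r+iyn)|^2\le\frac{32}{\pi^2\ell^2}\cosh\frac{2y\,n\cdot r}{\ell^2}.$$

With $r=(R-\rho_u)/\alpha$ and $d^2\rho_d=d^2R/\alpha^2$, the remaining integrals over $R$ and $\rho_u$ are Gaussian. They give

$$\|e^{y\,n\cdot q_u}b\psi\|^2\le\frac{16W^2}{\pi\alpha^2\ell^2}\,e^{\Omega y^2}.$$

Choosing $y=K/2\Omega$ proves Eq. (9).

### The exact limit at the face

We need the following limit, proved in Appendix B.

**Lemma.** Let $m$ be continuous with $|m(s)|\le\text{const}\cdot s^2/(1+s^2)$. Let $\Psi_j$ be obtained from the face state $\psi_j$ by applying $m(q/K)$ to either photon and $\chi(\rho)$ to either photon, in either order. Then, as $K\to\infty$,

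$$K^2\,\Psi_j(Q,\kappa=Ks)\to(-1)^j\,i\;\widehat{\chi E}(Q)\,\frac{m(\pm s)}{\pi\ell s^2}\quad\text{in }L^2(d^2Q\,d^2s).$$

The sign is $+$ if $m$ acts on the detected photon and $-$ otherwise.

Inner products of such states are therefore asymptotic to $U=C/(\pi\ell K)^2$ times an integral over $s$. Put $D(s)=s^4+|s+n|^4$. Appendix C shows that $\int d^2s/D=\pi^2/2$.

**Upper bound.** In Eq. (19) take $m(s)=s^4/D(s)$ and

$$S_1=e^{iKn\cdot\rho}\,m(q_u/K)\,\chi,\qquad S_2=S-S_1 .$$

Then $S_2^\dagger=e^{-iKn\cdot\rho}\chi\,\tilde m(q_u/K)$ with $\tilde m(s)=s^4/D(s-n)$. The lemma applies to both terms and gives

$$J\le(4+o(1))\,U\int\frac{s^4+|s+n|^4}{D^2}\,d^2s=\frac{2C+o(1)}{(\ell K)^2}.$$

**Lower bound.** In Eq. (18) take

$$\Lambda=-m_2(q_d/K)\,e^{-iKn\cdot\rho_d}\,\chi(\rho_d)\,m_1(q_d/K),\qquad m_1=\frac{\sqrt2\,s^2}{\sqrt{D(s-n)}},\quad m_2=\frac{\sqrt2\,s^2}{\sqrt{D(s)}} .$$

The two plane waves in $\Lambda\otimes S$ combine to $e^{-iKn\cdot r}$, which leaves $Q$ fixed and replaces $s$ by $s+n$. By the lemma,

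$$\langle\psi_2|\Lambda\otimes S|\psi_1\rangle=-\langle\chi(\rho_u)m_2\psi_2|e^{-iKn\cdot r}|\chi(\rho_d)m_1\psi_1\rangle\sim U\int\frac{2\,d^2s}{D}.$$

In $\|\Lambda\psi_1\|$ and $\|\Lambda^\dagger\psi_2\|$, the outer multipliers become $m_2(s-n+\alpha Q/K)$ and $m_1(s+n+\alpha Q/K)$. They are bounded and converge pointwise, so

$$\|\Lambda\psi_1\|^2\sim U\int\frac{4s^4}{D^2}\,d^2s,\qquad \|\Lambda^\dagger\psi_2\|^2\sim U\int\frac{4|s+n|^4}{D^2}\,d^2s .$$

Thus $J\ge(8-4+o(1))\,U\pi^2/2$, which matches the upper bound and proves Eq. (10).

### Information collected by the camera

Use the phases $\phi_k=k\pi/2$, each for a quarter of the exposure. Let $Y$ be the sum of $\chi(\rho)\cos(Kn\cdot\rho+\phi_k)$ over all counts. Poisson statistics give $\partial_\theta\langle Y\rangle=N\,\mathrm{Re}\,Z$ and $\mathrm{Var}\,Y=\frac N2\int\chi^2B$, where

$$Z=\langle\chi(\rho_u)F\psi_2|e^{-iKn\cdot r}|\chi(\rho_d)F\psi_1\rangle .$$

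The Cramér–Rao inequality then implies

$$\mathcal F/N\ge2(\mathrm{Re}\,Z)^2\Big/\int\chi^2B .\tag{20}$$

For $\delta=\sqrt2/K$ the mask is $m(s)=e\,s^2e^{-s^2}$. The lemma gives $Z\sim-\frac\pi2e^{3/2}U$ and $\int\chi^2B\sim\pi e^2U$. Equation (20) becomes $\mathcal F/N\ge(eC/2\pi+o(1))/(\ell K)^2$, completing Result 3(b).

For $\chi=1$, $Z$ is the $P^2$-weighted average of $\int f_{1,Q}f_{2,Q}^*e^{-iKn\cdot r}d^2r$. With this weight $\langle Q^2\rangle=2/w^2$ and $\langle Q^4\rangle=8/w^4$, so $\langle d_Q^2\rangle\le d^2$. Equations (16) and (17) give

$$|Z+\eta e^{-1/2}|\le\eta\varepsilon,\qquad \int B\le2\eta(\sqrt2+d)^2 .$$

If $\varepsilon\le0.1$, then $d<0.036$. With $\eta=e^2/[2\pi(\ell K)^2]$, Eq. (20) exceeds $0.14/(\ell K)^2$. This completes Result 3(c).

### Interpretation and range of validity

The information bounds persist on a transmitting background $T_0$ with $|T_0|\le\tau<1$. By Cauchy–Schwarz, $\Gamma$ then lies between $1-\tau$ and $1+\tau$ times its value for $T_0=0$. By Eq. (6), $J$ changes by a factor between $1/(1+\tau)$ and $1/(1-\tau)$.

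At fixed pump power and exposure, $N\propto L\propto\ell^2$. The total information $NJ$ at the face is therefore asymptotically independent of the crystal length. The useful flux $\eta N$ is 0.59 times that of a crystal thin enough to have $\ell=\delta$. The mask thus selects a thin source of adjustable thickness from a thick crystal. It does not provide the full flux of the thick crystal at high resolution, and Eq. (11) shows that no refocusing, pupil mask or detection scheme can do so in this wide-field geometry.

The model restricts the results in three ways:

- The width $\delta$ must stay well above the wavelengths, so the diffraction limit of Ref. [5] is respected.
- The nonlinearity must end abruptly at the face, and the detected band must be narrow enough that other wavelengths do not phase-match through the mask.
- The error bound $\varepsilon$ is useful for the wider pumps of Ref. [4]. Near the pole of Eq. (1) it becomes small only for $\delta/\ell$ well below $10^{-2}$, which for millimetre crystals lies outside the paraxial range. There, Eq. (8) is a statement about the model rather than a certified experimental figure.

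## 5. Conclusion

With exact phase matching, the spread of near-field QIUL has no pole, and its $\sqrt L$ scaling is a property of the usual alignment and readout. Moving the object plane to a crystal face and adding one mask gives wide-field images of adjustable resolution with the same crystal and pump waist. The number of pairs needed to estimate a fine Fourier component then grows as $K^2$, whereas the centre configuration needs a number exponential in $K^2$. Equation (10) gives the exact quantum limit at the face, and a phase-stepped camera comes within a factor of five of it.

## Appendix

### A. Effect of the pump divergence on the mask

Put $y=\delta^2\kappa^2$ and $v=\alpha Q$. Then $\nabla F=e\delta^2\kappa\,(1-y/2)e^{-y/2}$. The Hessian of $F$ has eigenvalues $e\delta^2(1-y/2)e^{-y/2}$ and $e\delta^2(1-5y/2+y^2/2)e^{-y/2}$, both at most $e\delta^2$ in modulus. Taylor's theorem and $\|\varphi_j\|=1$ give

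$$\|f_{j,Q}-f_{j,0}\|\le\|(v\cdot\nabla F)\varphi_j\|+\tfrac e2\delta^2v^2 .$$

The last term equals $\sqrt{\pi\eta}\,\delta\ell v^2$. With $\mu=\ell^2/\delta^2\ge4$,

$$\|(v\cdot\nabla F)\varphi_j\|^2=4\eta\,\delta^2v^2\int_0^\infty\Big(1-\frac y2\Big)^2e^{-y}\,\frac{1-\cos\mu y}{y}\,dy .$$

The integral equals

$$\tfrac12\ln(1+\mu^2)-\tfrac34+\frac1{1+\mu^2}+\frac{\mu^2-1}{4(1+\mu^2)^2}\le\ln\mu ,$$

which proves Eq. (16).

### B. Proof of the lemma

Multiplication by $\chi$ is a convolution in momentum. It shifts $Q$ by $p$ and $\kappa$ by $\gamma p$, where $\gamma=\beta$ for the detected photon and $\gamma=-\alpha$ for the undetected one. In all cases,

$$K^2\Psi_1(Q,Ks)=\int\frac{d^2p}{2\pi}\,\hat\chi(p)\,P(Q-p)\;K^2\varphi_1(\kappa')\,m\Big(\frac{\pm\kappa'+v}{K}\Big),$$

where $\kappa'=Ks-\gamma p$, and $v$ is linear in $Q$ and $p$ with $|v|\le|Q|+|p|$.

Fix the unit of length, take $K\ge1$, and let $\lesssim$ hide constants independent of $K$. Since $|\varphi_1|\lesssim1/(1+\kappa'^2)$,

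$$K^2|\varphi_1m|\lesssim\frac{\min(K^2,\kappa'^2+v^2)}{1+\kappa'^2}\lesssim\frac{1+v^2}{1+\kappa'^2/K^2}\lesssim\frac{(1+v^2)(1+p^2)}{1+s^2}.$$

Both $\hat\chi$ and $P$ decay rapidly. The integral is therefore bounded by a rapidly decaying function of $Q$ times $1/(1+s^2)$, which is square integrable.

For fixed $p$, $Q$ and $s\ne0$,

$$K^2\varphi_1m=(1-e^{-i\ell^2\kappa'^2})\,\frac{m(\pm s)}{i\pi\ell s^2}+o(1).$$

The exponential depends on $p$ through $e^{2i\gamma\ell^2Ks\cdot p}e^{-i\gamma^2\ell^2p^2}$, so its integral vanishes by the Riemann–Lebesgue lemma. The other term gives $\widehat{\chi E}(Q)\,m(\pm s)/(i\pi\ell s^2)$. Dominated convergence turns this pointwise limit into an $L^2$ limit. The proof for $\varphi_2=\varphi_1^*$ is the same, with the opposite sign.

### C. The constant $\pi^2/2$

Set $s=(u-n)/2$, so that $8D=(1+u^2)^2+4(n\cdot u)^2$. Integrating over the angle and substituting $y=u^2$ and $t=1/(1+y)$,

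$$\int\frac{d^2s}{D}=2\pi\int_0^\infty\frac{dy}{(1+y)\sqrt{y^2+6y+1}}=2\pi\int_0^1\frac{dt}{\sqrt{2-(2t-1)^2}}=\frac{\pi^2}{2}.$$
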